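# The unavoidable toll of magic state distillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magic states can now be distilled at constant overhead, but the best constant is understood only for protocols built on transversal gates. For general stabilizer protocols it has remained possible that weak noise can be removed almost for free. We prove three limits that hold for every protocol, however adaptive or postselected. Quadratic error suppression of $T$ states always costs a fixed fraction of the inputs. At fixed noise $p$ the loss is at least of order $1/\log(1/p)$, where the relative entropy of magic gives only order $p\log(1/p)$. For cubic phase states of large dimension, including states made of qubits, the optimal yield at weak noise is one half.

## I. Introduction

A fault-tolerant computer obtains its non-Clifford gates from factories that turn $n$ noisy magic states into $k$ better ones. The review of Campbell, Terhal and Vuillot [1] ranks factories by the exponent $\gamma$ in their overhead $n/k=O(\log^\gamma(1/\epsilon))$, and records the conjecture that $\gamma=1$ is optimal. That question is now closed. Hastings and Haah [2] went below $\gamma=1$, and Krishna and Tillich [3] approached zero with large qudits. Wills, Hsieh and Yamasaki [4] reached constant overhead, which is also available directly from qubit codes with a transversal $T$ gate [5]. What remains is the constant, posed as Open Question 4 in Ref. [4].

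For codes with transversal gates much of the answer is known. The Bravyi-Haah codes [6] have $n=3k+8$. Nezami and Haah [7] proved $n\ge2k$ for triorthogonal codes that detect an error, and this was recently raised to $n\ge 3k$ [8]. Wills [9] attains every rate below $1/3$ with growing distance. Over large alphabets, Prakash [10] gives a Singleton-type bound and codes whose rate approaches $1/2$.

A factory need not come from such a code, however, and the smallest quadratic $T$ factory is not triorthogonal [11]. For arbitrary protocols the known limits are much weaker. Balada Gaggioli and Mareček [11] show that suppressing the error of $k$ states $|T\rangle$ to order $d$ needs $n\ge k+d-1$. At fixed noise one has bounds from magic monotones [12,13] and from the entropy deficit of the input [14], and these tend to one as the noise vanishes. It has therefore been conceivable that $n=(1+o(1))k$ suffices for magic states, as it does for slightly noisy Bell pairs.

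> **Box 1 | Protocols and yields**
>
> A *site* consists of $m$ qudits of prime dimension $\ell$, and has dimension $D=\ell^m$. Let $\psi$ be a pure state of a site, or its projector. Let $\lambda$ be the largest value of $|\langle\psi|P|\psi\rangle|$ over non-identity Pauli operators $P$. We assume $\lambda<1$. The noisy input is
> $$\rho=(1-p)\psi+pI/D .$$
> For $|T\rangle=(|0\rangle+e^{i\pi/4}|1\rangle)/\sqrt2$ we have $\ell=2$, $m=1$ and $\lambda=1/\sqrt2$, and the noise is a $Z$ error with probability $p/2$.
>
> A *protocol* maps $\rho^{\otimes n}$ to $k\ge1$ sites using ideal Clifford gates, stabilizer ancillas, Pauli measurements, feedforward, randomness, discarding and postselection. Its *error* $\epsilon$ is the infidelity of an output site with $\psi$, averaged over the $k$ sites and conditioned on acceptance.
>
> A protocol has *quadratic suppression* if it accepts noiseless inputs with nonzero probability and $\epsilon=O(p^2)$ as $p\to0$.
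>
> The *yield* $Y(\psi,p)$ is the limit, as $\epsilon\to0$, of the supremum of $(k/n)\Pr[\text{accept}]$ over protocols with error at most $\epsilon$.

We rule out lossless distillation in three regimes, using the terms of Box 1.

**Theorem 1.** *Every protocol that distills $T$ states with quadratic suppression has $k\le(1-1/2500)\,n$.*

**Theorem 2.** *For $0<p\le10^{-3}$,*
$$Y(T,p)\le1-\frac1{4\ln(1/p)+15}.$$
*For any fixed $\psi$, as $p\to0$,*
$$1-Y(\psi,p)\ge(1-o(1))\,\frac{\ln(1/\lambda)}{m\ln(1/p)}.$$

**Theorem 3.** *Fix $0<p<1$. Any family of states with $D\to\infty$ and $\lambda\le D^{-1/2+o(1)}$ has $\limsup Y\le1/2$. The cubic phase states of Box 4 form such families, and for them*
$$\frac{1-3p}{2}\le\liminf_{D\to\infty}Y\le\limsup_{D\to\infty}Y\le\frac12 .$$

The upper bounds are, to our knowledge, new. They constrain $k/n$ itself, however rarely the protocol accepts. The lower bound in Theorem 3 adapts known constructions [3,4,10].

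## II. Towards Unit Yield

### A. First Ideas

Measure every discarded qudit, and fix all outcomes and random choices. This splits a protocol into *branches*, each with one Kraus operator whose Choi vector is a stabilizer state. A bipartite stabilizer state is equivalent, under local Clifford gates, to maximally entangled pairs and unentangled qudits [15]. So each branch is a multiple of a partial isometry $K$ with
$$K^\dagger K=\Pi,\qquad KK^\dagger=\Pi',\qquad r=m(n-k)+r'. \tag{1}$$
Here $\Pi$ and $\Pi'$ project onto stabilizer codes with $r$ and $r'$ independent generators, on the inputs and the outputs respectively. This reduction is standard [11,16]. Our task is to show that $r$ cannot be small.

We identify Pauli operators modulo phases with vectors $u$ over $\mathbb F_\ell$. We write $P_u$ for a representative and $|u|$ for the number of sites on which it acts.

### B. Quadratic Suppression

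This subsection concerns qubits. Write $T_n=|T\rangle^{\otimes n}$, and let $V=\bigoplus_iV_i$ with $V_i=\mathbb F_2^2$ be the space of Pauli labels. For a subspace $G$, the operators $P_u$ with $u\in G$ span an algebra $\mathcal A(G)$.

The proof has two parts. A branch that loses few qubits must act on most of them through a small algebra $\mathcal A(G)$. And an element of a small algebra cannot remove many errors, which we show first.

**Lemma 1.** *Suppose $K\in\mathcal A(G)$ acts on $b$ qubits, $KT_b=cT_b$ with $c\ne0$, and $KZ_jT_b\in\mathbb C\,T_b$ for every $j$. Then $(4/3)^b\le|G|$.*

*Proof.* Put $\mathcal A=\mathcal A(G)$ and $M=\dim\mathcal AT_b$. Fix $j$, and choose $\beta$ so that $K$ annihilates $\chi=(Z_j-\beta)T_b$.

The space $\{(AT_b,A\chi):A\in\mathcal A\}$ contains every $(AKT_b,AK\chi)=(cAT_b,0)$. It therefore equals $\mathcal AT_b\oplus\mathcal A\chi$. The nonzero product vectors $T_b$ and $\chi$ differ only on qubit $j$, so $T_b\in\mathrm{span}\{\chi,P\chi\}$ for some Pauli operator $P$. Since $P\mathcal AP=\mathcal A$, this gives $M\le2\dim\mathcal A\chi$. Hence
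$$\dim\{(AT_b,AZ_jT_b):A\in\mathcal A\}\ge3M/2. \tag{2}$$

For $s=X^aZ^z$ with label in $G$, and for $x,e\in\{0,1\}^b$,
$$\frac{\langle x|sZ^e|T_b\rangle}{\langle x|Z^e|T_b\rangle}=(-1)^{a\cdot z}e^{i\pi|a|/4}\prod_j y_j(s)^{x_j+2e_j},$$
where $y_j(s)=i^{-a_j}(-1)^{z_j}$. Regard the $y_j$ as functions on $G$. Let $\mathcal V$ be the span of the monomials $y^x$ with $x\in\{0,1\}^b$, and let $\mathcal V_j$ be the span of those with $x_j=0$. Row rank equals column rank, so $\dim\mathcal V=M$, and Eq. (2) reads $\dim(\mathcal V+y_j^2\mathcal V)\ge3M/2$.

Now $y_j\mathcal V_j$ lies in both $\mathcal V$ and $y_j\mathcal V$. Likewise $y_j^2\mathcal V_j$ lies in both $y_j\mathcal V$ and $y_j^2\mathcal V$. Thus
$$3M/2\le\dim(\mathcal V+y_j\mathcal V+y_j^2\mathcal V)\le M+2(M-\dim\mathcal V_j),$$
and so $\dim\mathcal V_j\le3M/4$ for every $j$.

We finish with a linear version of a sumset argument of Gyarmati, Matolcsi and Ruzsa [17]. Let $\mathcal B$ contain those $x$ for which $y^x$ is not spanned by lexicographically smaller square-free monomials. Then $|\mathcal B|=M$.

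Let $\mathcal B_j$ be obtained from $\mathcal B$ by setting $x_j=0$. Its monomials are linearly independent. Otherwise, take a relation among them, lift its largest exponent to some $x\in\mathcal B$, and multiply the relation by $y_j^{x_j}$. This would express $y^x$ through smaller monomials.

So $|\mathcal B_j|\le3M/4$. The Loomis-Whitney inequality $|\mathcal B|^{b-1}\le\prod_j|\mathcal B_j|$ then gives $(4/3)^b\le M\le|G|$. ∎

> **Box 2 | Bias of a quadratic function**
>
> Call $E\subset V$ a *selection* on $I$ if it is spanned by one nonzero vector $v_i\in V_i$ for each $i\in I$. Let $u\in V$ have independent components, each taking its four values with probabilities $\frac12,\frac14,\frac14,0$ in some order.
>
> **Lemma 2.** *If the polar form of a quadratic function $Q:V\to\mathbb F_2$ has rank $2h$ on some selection, then $|\mathbb E(-1)^{Q(u)}|\le(7/8)^h$.*
>
> *Proof.* Two of the three possible values of $u_i$ differ by $v_i$. So $u_i$ can be sampled by tossing a fair coin and, on heads, choosing uniformly between those two values. Condition on the coins and on all other components. The bias is then at most $2^{-h'}$, where $2h'$ is the rank of the principal submatrix of the polar form indexed by the heads.
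>
> We show $\mathbb E\,2^{-h'}\le(7/8)^h$ for every alternating matrix of rank at least $2h$, by induction on $h$. Choose a nonzero entry $(a,b)$.
>
> With probability $3/4$ either $a$ is dropped, or $a$ is kept and $b$ is dropped. Dropping one index lowers the rank by at most two, and keeping $a$ for certain cannot lower $h'$. These cases contribute at most $\frac34(7/8)^{h-1}$.
>
> With probability $1/4$ both are kept. The submatrix then has rank two more than the corresponding submatrix of the Schur complement, which is alternating of rank at least $2h-2$. This contributes at most $\frac18(7/8)^{h-1}$. ∎

**Proof of Theorem 1.** Quadratic suppression means that every accepted branch maps $T_n$ and each $Z_jT_n$ into $\mathbb C\,T_k$. Choose a branch with $KT_n=cT_k$ and $c\neq0$. No Pauli operator fixes $T_k$, so $r'=0$. Hence $K=(I\otimes\langle0^r|)U$ for a Clifford unitary $U$, with $r=n-k$. Also $r\ge1$, since a unitary preserves orthogonality.

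*Step 1: the branch may be taken to be likely.* We have
$$|c|^22^{-k/2}=2^{-r}\sum_{z\in\mathbb F_2^r}\langle T_n|U^\dagger(X^{\otimes k}\otimes Z^z)U|T_n\rangle .$$
Each summand is $0$ or $\pm2^{-w/2}$ with $w\le n$. So $2^{3r/2}|c|^2$ is a nonzero element of $\mathbb Z[\sqrt2]$, and either it or its conjugate has modulus at least one.

As in Refs. [11,18], apply the automorphism $\sqrt2\mapsto-\sqrt2$ to density matrices. It commutes with $X\mapsto KXK^\dagger$ and exchanges $|T\rangle$ with $Z|T\rangle$. Thus $Z^{\otimes k}KZ^{\otimes n}$ has the same properties as $K$, with $|c|^2$ replaced by its conjugate. We may therefore assume
$$|c|^2\ge2^{-3r/2}. \tag{3}$$

*Step 2: many forms have low rank.* Let $U$ also denote the symplectic action on $V$. Let $\omega_j(v,w)$ be the symplectic product of $(Uv)_j$ and $(Uw)_j$. For $\xi\in\mathbb F_2^n$ put $\omega_\xi=\sum_j\xi_j\omega_j$.

By Eq. (3), $UT_n$ has squared overlap at least $2^{-3r/2}$ with a product state. Its reduced state on the support of any $\xi$ thus has purity at least $2^{-3r}$.

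Evaluate this purity as a swap test in the Bell basis, labelled by $u\in V$ with $u_i=0$ for a singlet. The operator $U\otimes U$ permutes this basis by $u\mapsto Uu+u_0$, up to phases. Swapping pair $j$ gives a minus sign exactly on the singlet. The purity is therefore $\mathbb E(-1)^{Q(u)}$, where
$$Q(u)=\sum_j\xi_j\,[(Uu+u_0)_j=0]$$
is quadratic with polar form $\omega_\xi$.

The Bell distribution of $T_n\otimes T_n$ is the one in Box 2. By Lemma 2, every $\omega_\xi$ has rank at most $6r/\log_2(8/7)\le32r$ on every selection.

*Step 3: $U$ is nearly a product gate.* We use a maximal-minor argument, a familiar device in the theory of quadratic forms of random variables (see e.g. Ref. [19]). Choose $\xi^0$ and a selection $E$ on $I$ such that $\omega_{\xi^0}$ is nondegenerate on $E$, with $|I|$ as large as possible. Then $|I|\le32r$.

For $v\in V'=\bigoplus_{s\notin I}V_s$, let $\tilde v\in v+E$ be the unique vector that is $\omega_{\xi^0}$-orthogonal to $E$. Take nonzero $v\in V_s$ and $w\in V_t$, where $s\ne t$ lie outside $I$.

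By maximality, the Pfaffian of $\omega_\xi$ on $E+\langle v,w\rangle$ vanishes for all $\xi\in\mathbb F_2^n$. It is multilinear in $\xi$, because each $\omega_j$ has rank two. So it vanishes as a polynomial.

Dividing by the Pfaffian on $E$ gives the identity of rational functions
$$\omega_\xi\big(\tilde v(\xi),\tilde w(\xi)\big)=0,$$
where $\tilde v(\xi)$ is defined like $\tilde v$ but with $\omega_\xi$. Differentiate with respect to $\xi_j$ at $\xi^0$. The derivatives of $\tilde v(\xi)$ and $\tilde w(\xi)$ lie in $E$ and drop out, leaving
$$\omega_j(\tilde v,\tilde w)=0\quad\text{for every }j. \tag{4}$$

The vectors $U\tilde v$ with $v\in V'$ form a subspace of codimension $2|I|$. So for all but $2|I|$ positions $j$, the map $v\mapsto(U\tilde v)_j$ is onto $V_j$. For such a $j$, the images of the different $V_s$ span the plane $V_j$ and are mutually orthogonal by Eq. (4). Exactly one of them is therefore nonzero. That is,
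$$(U\tilde v)_j=L_jv_{s(j)}$$
for some input position $s(j)$ and some invertible $L_j$.

The subspace $V^0=\{v\in V':\tilde v=v\}$ has codimension at most $3|I|$ in $V$. Each repeated value of $s(j)$ imposes two further independent relations on $UV^0$, so there are at most $3|I|/2$ repeats.

Remove the repeats and the $r$ measured positions. This leaves a set $B$ of outputs with $n-|B|\le113r$. Relabel the inputs so that $s(j)=j$ on $B$.

Lift each $L_j$ to a one-qubit Clifford gate, and put $L=\bigotimes_{j\in B}L_j$. Call $j$ *twisted* if $L_j$ does not preserve the $Z$ axis. For untwisted $j$ choose the lift $I$ or $(X+Y)/\sqrt2$. Both fix $|T\rangle$.

*Step 4: reduction to Lemma 1.* Contract all inputs and outputs of $K$ outside $B$ with $|T\rangle$. This gives an operator $K_B$ of norm at most one.

Let $V^1$ consist of the $v\in V^0$ for which both $v$ and $Uv$ are supported in $B$. Among the labels on $B$ it has codimension at most $96r+226r=322r$.

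For $v\in V^1$ we have $Uv=Lv$, so $L^\dagger K_B$ commutes or anticommutes with $P_v$. Its Pauli expansion is thus supported on one coset of the symplectic complement of $V^1$. Hence $L^\dagger K_B\in\mathcal A(G)$ with $\dim G\le323r$, and its Pauli coefficients have modulus at most one.

On a twisted qubit, $|\langle T|L_jP|T\rangle|\le\sqrt3/2$ for every Pauli $P$, since the two Bloch vectors have inner product $\pm\frac12$. With $b_0$ twisted qubits,
$$2^{-3r/4}\le|c|=|\langle T_{|B|}|K_B|T_{|B|}\rangle|\le2^{323r}(\sqrt3/2)^{b_0}.$$
So $b_0\le1561r$.

Contract the twisted qubits of $K_B$ with $|T\rangle$ as well, and undo $L$ on the $b$ qubits that remain. The result satisfies Lemma 1 with the projection of $G$ onto those qubits. So $b\le323r/\log_2(4/3)\le779r$.

Altogether $n\le(113+1561+779)\,r\le2500\,(n-k)$. ∎

### C. Sparse Stabilizer Groups

Theorem 1 uses exact cancellation of errors. At fixed noise a protocol need only work approximately, and we need a different tool. We return to general sites.

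Let $S$ be the stabilizer group of $\Pi$. For a set $B$ of sites, let $G$ be the projection of the labels of $S$ onto $B$. Define its weight enumerator
$$W(t)=\sum_{u\in G}t^{|u|}.$$

**Lemma 3.** *For every $C>0$ there is a set $B$ with $|B|\ge n-Cr$ such that*

*(a) $\ln W(t)\le|B|\,t\,\ell^{1/C}$ for all $t\ge0$;*

*(b) $\ln W(t)\le|B|\,(\ell-1)t^C/C$ for $0\le t\le1$, if $C$ is an integer.*

*Proof.* We peel off dense subcodes, as in code sparsification [20]. Start with all sites in $B$. While some subspace $H\subset G$ is supported on fewer than $C\dim H$ sites, remove those sites from $B$. Each removal lowers $\dim G$ by at least $\dim H$, so at most $Cr$ sites are removed. At the end,
$$|\mathrm{supp}\,H|\ge C\dim H\quad\text{for all subspaces }H\subset G. \tag{5}$$

(a) By Eq. (5), at most $\ell^{|J|/C}$ elements of $G$ are supported in any $J\subset B$. Summing over $J$ gives $W(t)\le(1+t\ell^{1/C})^{|B|}$.

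(b) List all linear functionals on the label space of each site in $B$, and view them as functionals on $G$. A nonzero label on a site is detected by exactly $N_0=(1-1/\ell)D^2$ of that site's functionals.

Edmonds' theorem [21] states that a matroid on $\Omega$ has $b$ disjoint bases if $|\Omega\setminus X|\ge b\,(\mathrm{rk}\,\Omega-\mathrm{rk}\,X)$ for every $X\subset\Omega$. Applying Eq. (5) to the common kernel of $X$ verifies this condition for our list, with $b=N_0C$.

Let $w_i(u)$ be the Hamming weight of $u$ in the coordinates given by the $i$th basis. Then $N_0|u|\ge\sum_iw_i(u)$, and Hölder's inequality gives
$$W(t)\le\prod_{i=1}^b\Big(\sum_{u\in G}t^{Cw_i(u)}\Big)^{1/b}=\big(1+(\ell-1)t^C\big)^{\dim G}.$$
Finally, $\dim G\le|B|/C$ by Eq. (5). ∎

### D. Purity after Projection

Postselection can amplify very small terms, so a small weight enumerator does not by itself limit a protocol. We also need a lower bound on the probability of a branch. Box 3 supplies one by analytic continuation in the noise strength.

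> **Box 3 | Propagation of smallness**
>
> **Lemma 4.** *Let $R>1$, and let $F$ be a polynomial with $|F(z)|\le e^\Lambda|F(0)|$ for $|z|\le R$. On any interval $J\subset(0,1]$ of length $\delta$,*
> $$\max_J|F|\ge|F(0)|\,e^{-\Lambda\ln(8/\delta)/\ln R}.$$
>
> *Proof.* Let $z_0$ be the midpoint of $J$, and put $a=z_0/R$ and $h=\delta/(4R)$. The map $z(w)=R(a+w)/(1+aw)$ sends the unit disc onto $|z|\le R$. It sends $-a$ to $0$, and $[-h,h]$ into $J$.
>
> Substitute $w=h(\zeta+\zeta^{-1})/2$. Define $1\le\varrho_1<\varrho_2$ by $h(\varrho_1+\varrho_1^{-1})/2=a$ and $h(\varrho_2+\varrho_2^{-1})/2=1$. The circle $|\zeta|=1$ maps into $J$, the point $\zeta=-\varrho_1$ maps to $z=0$, and the annulus $1\le|\zeta|\le\varrho_2$ maps into $|z|\le R$.
>
> Hadamard's three-circle theorem now gives
> $$\ln\max_J|F|\ge\ln|F(0)|-\Lambda\,\frac{\ln\varrho_1}{\ln(\varrho_2/\varrho_1)}.$$
> Here $\varrho_1\le2a/h\le8/\delta$ and $\varrho_2/\varrho_1\ge1/a\ge R$. ∎

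For $0<t\le1$ put $\tau_t=\psi+t(I-\psi)$. Expanding $\tau_t^{1/2}=\psi+\sqrt t\,(I-\psi)$ shows that every non-identity Pauli operator obeys
$$\|\tau_t^{1/2}P\tau_t^{1/2}\|\le\lambda+3\sqrt t. \tag{6}$$
Given $p$ and a free parameter $R>1$, define
$$\lambda_*=\max\Big\{R\lambda,\ \lambda+3\sqrt{\tfrac{p}{D(1-p)}}\Big\},\qquad\alpha=\frac{\ln\frac{32}{p(1-p)}}{\ln R}.$$

**Proposition 5.** *For every stabilizer projector $\Pi$ and every set $B$ of sites,*
$$\|\Pi\rho^{\otimes n}\Pi\|\le e^{-p|B|/4}\,W(\lambda_*)^{\alpha+1}\,\mathrm{Tr}(\Pi\rho^{\otimes n}).$$

*Proof.* By the triangle inequality, it suffices to prove this with the input outside $B$ replaced by an arbitrary pure state $\chi$. Put $E=\langle\chi|\Pi|\chi\rangle$, a positive operator on $B$.

Let $\Pi_0$ be the projector for the subgroup of $S$ that acts only outside $B$. For each $u\in G$ choose an element $A_u\otimes P_u$ of $S$, taking the identity for $u=0$. Then
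$$E=\sum_{u\in G}c_uP_u,\qquad c_u=\langle\chi|A_u\Pi_0|\chi\rangle/|G|.$$
Each $A_u$ is a unitary that commutes with $\Pi_0$, so $|c_u|\le c_0$.

*The largest eigenvalue.* Write $\rho=a\tau_t$, where $a=1-p+p/D\le e^{-p/2}$ and $t\le p/(D(1-p))$. The norm of $\Pi(\chi\otimes\rho^{\otimes B})\Pi$ equals that of $(\rho^{1/2})^{\otimes B}E\,(\rho^{1/2})^{\otimes B}$. By Eq. (6) it is at most
$$c_0\,e^{-p|B|/2}\,W(\lambda_*). \tag{7}$$

*The trace.* Put $\rho_z=z\psi+(1-z)I/D$, and consider the polynomial
$$F(z)=\mathrm{Tr}(E\rho_z^{\otimes B})=\sum_uc_u\,z^{|u|}\,\mathrm{Tr}(P_u\psi^{\otimes B}).$$
The trace we need is $F(1-p)$. We have $F(0)=c_0$, and $|F(z)|\le c_0W(\lambda_*)$ for $|z|\le R$.

By Lemma 4 there is a point $z$ between $1-p$ and $(1-p)(1+p/4)$ with $F(z)\ge c_0W(\lambda_*)^{-\alpha}$. At that point $\rho\ge\frac{1-p}{z}\rho_z\ge e^{-p/4}\rho_z$. Since $E\ge0$,
$$F(1-p)\ge c_0\,e^{-p|B|/4}\,W(\lambda_*)^{-\alpha}. \tag{8}$$
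Comparing Eqs. (7) and (8) proves the claim. ∎

### E. Yield at Fixed Noise

A branch with few stabilizers therefore has a highly mixed output. We turn this into a bound on the error of protocols of any size.

**Proposition 6.** *Let $C\ge1/m$. Put $\zeta=\lambda_*\ell^{1/C}$ or, if $C$ is an integer and $\lambda_*\le1$, put $\zeta=(\ell-1)\lambda_*^C/C$. Suppose that*
$$8(\alpha+1)\,\zeta\le p. \tag{9}$$
*Let $0<\theta\le1/(mC)$, $\kappa=\min\{p,1-\lambda\}$ and $t=\theta\kappa^2/(36D)$. Then every protocol with $k/n\ge1-1/(mC)+\theta$ has*
$$\epsilon\ge\frac{\theta\kappa}{32\ln(1/t)}.$$
*In particular $Y(\psi,p)\le1-1/(mC)$.*

*Proof.* By dropping the worst outputs we may assume $k\le n$. Test every accepted output against $\psi$, and let $N$ be the number of failures. Then $\mathbb EN=\epsilon k$, so $\mathbb E\,t^N\ge t^{\epsilon k}$ by convexity. Hence some branch has a normalized output $\sigma$ with
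$$\mathrm{Tr}(\sigma\tau_t^{\otimes k})\ge t^{\epsilon k}\ge t^{\epsilon n}.$$
It suffices to bound the left side by $e^{-\theta\kappa n/32}$. There are two cases for $r'$ in Eq. (1).

*Case $r'\le\theta mn/2$.* Then $r\le n/C-\theta mn/2$, and Lemma 3 gives $|B|\ge\theta n/2$. Proposition 5 and Eq. (9) give
$$\|\sigma\|\le e^{-p|B|/8}\le e^{-p\theta n/16}.$$
Also $\mathrm{Tr}\,\tau_t^{\otimes k}\le e^{Dtn}\le e^{p\theta n/32}$. The product of these two bounds is small enough.

*Case $r'>\theta mn/2$.* The output lies in a stabilizer code, which keeps it away from the target; a similar observation is used in Ref. [14]. Write $\Pi'$ as the average of its stabilizers $s$. Since $3\sqrt t\le(1-\lambda)/2$, Eq. (6) gives
$$\mathrm{Tr}(\sigma\tau_t^{\otimes k})\le\big\|(\tau_t^{1/2})^{\otimes k}\,\Pi'\,(\tau_t^{1/2})^{\otimes k}\big\|\le\mathbb E_s\Big(\frac{1+\lambda}2\Big)^{|s|}.$$
Reveal $s$ site by site. There is a fixed set of at least $r'/(2m)>\theta n/4$ sites whose labels are not determined by the earlier ones. Each of these labels is nonzero with conditional probability at least $1/2$. The expectation is therefore at most
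$$\Big(1-\frac{1-\lambda}4\Big)^{\theta n/4}\le e^{-(1-\lambda)\theta n/16}.\qquad∎$$

**Proof of Theorem 2.** For $|T\rangle$ and $p\le10^{-3}$, put $L=\ln(1/p)$ and take $R=1.1$. Then $\lambda_*\le e^{-1/4}$ and $\alpha+1\le10.5L+37.4\le16L$. With $C=\lceil4L+14\rceil$,
$$\zeta=\frac{\lambda_*^C}{C}\le\frac{p\,e^{-7/2}}{4L}\le\frac p{128L}.$$
So Eq. (9) holds, and $Y\le1-1/C$.

For general $\psi$, fix $1<R<1/\lambda$. For small $p$ we have $\lambda_*=R\lambda$ and $\alpha=O(\ln(1/p))$. Equation (9) then holds for an integer
$$C=(1+o(1))\,\frac{\ln(1/p)}{\ln(1/(R\lambda))}.$$
Letting $R\to1$ gives the claim. ∎

### F. Comparison of Yield Bounds

Table I places the results beside earlier work. As a numerical example, take $T$ states of infidelity $10^{-6}$. The relative entropy of magic [12,13] allows a yield of $0.99992$, while Theorem 2 allows less than $0.986$. At high noise the older bound remains the better one.

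Theorem 2 also shows that the yield is not Hölder continuous at a pure magic state, where it is at least one. The proofs use only that the Kraus operators have stabilizer Choi vectors, so they cover completely stabilizer-preserving maps as well.

| Regime | Transversal-gate codes | Earlier bound, all protocols | This work, all protocols |
|---|---|---|---|
| $T$, quadratic suppression | best rate $1/3$ [6,8] | $k\le n-1$ [11] | $k\le(1-1/2500)\,n$ |
| $T$, fixed small $p$ | positive yield [5] | loss of order $p\ln(1/p)$ [12,13] | loss of order $1/\ln(1/p)$ |
| Cubic states, $D\to\infty$ | rate tends to $1/2$ [10] | tends to $1$ as $p\to0$ | $Y\le1/2$, tight as $p\to0$ |

**Table I.** Known and new limits on the yield. The loss is $1-Y$, and the entries for it are lower bounds.

## III. A Sharp Toll in High Dimension

### A. Flat States and the Upper Bound

A pure state has $\sum_P|\langle\psi|P|\psi\rangle|^2=D$, so $\lambda$ is at least about $D^{-1/2}$. States near this minimum have magic spread evenly over all Pauli operators. For them Proposition 6 is sharp at weak noise.

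**Proof of Theorem 3, upper bound.** Fix $p$ and $\eta>0$. Take $R=2$ and $C=(2+\eta)/m$. Then $\alpha$ is constant and $\lambda_*\le D^{-1/2+o(1)}$, so
$$\zeta=\lambda_*D^{1/(2+\eta)}\to0.$$
Equation (9) holds for large $D$, giving $Y\le1-1/(2+\eta)$. Now let $\eta\to0$. ∎

> **Box 4 | Cubic phase states**
>
> Let $f$ be a cubic form on $\mathbb F_q^d$ and $\chi$ the canonical additive character of $\mathbb F_q$. Put $D=q^d$ and
> $$|\psi\rangle=D^{-1/2}\sum_x\chi(f(x))|x\rangle .$$
> Non-identity $Z$-type operators have zero expectation. We use two families, in both of which every element of $\mathbb F_q$ is a cube.
>
> *One qudit.* Take a prime $q\ge5$ with $q\equiv2\pmod3$, and $d=1$, $f(x)=x^3$. The other Pauli expectations are quadratic Gauss sums, so $\lambda=D^{-1/2}$.
>
> *Qubits.* Take $q=2^s$ with $s\ge5$ odd, and $d=s$. Identify $\mathbb F_q^d$ with $\mathbb F_{q^d}$ and set $f(x)=\mathrm{Tr}_{\mathbb F_{q^d}/\mathbb F_q}(x^{1+q+q^2})$. This generalizes the form $\mathrm{Tr}(x^7)$ of Ref. [4]. The state is prepared on $s^2$ qubits by Hadamard, $Z$, CZ and CCZ gates.
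>
> For $a\ne0$, the Boolean function $\mathrm{tr}\,[f(x+a)+f(x)]$ is quadratic, where $\mathrm{tr}$ is the absolute trace. Its polar form is $\mathrm{tr}(zL_a(y))$, with
> $$L_a(y)=a^qy^{q^2}+(a^{q^2}+a^{1/q})y^q+(a^q+a^{1/q^2})y^{1/q}+a^{1/q}y^{1/q^2}.$$
> Now $L_a(y)^{q^2}$ is a polynomial of degree $q^4$ in $y$, so the radical has at most $q^4$ elements. Hence $\lambda\le(q^4/D)^{1/2}=D^{-1/2+2/s}$.

### B. A Matching Construction

The lower bound uses punctured algebraic geometry codes with error correction, following Refs. [3,4,10]. We give the details for our states and noise.

**Proof of Theorem 3, lower bound.** Fix a rate $0<y<(1-3p)/2$, and define $\eta>0$ by $3\eta=(1-2y)/3-p$.

*The code.* Serre proved that over every $\mathbb F_q$ there are curves of genus $g$ with $N+1\to\infty$ rational points and $g/N=O(1/\log q)$, with an absolute constant [22]. Fix one point $P_0$. Let $\mathcal L_h$ be the space of functions whose only pole is at $P_0$, of order at most $h$. We use three standard facts [23]:

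1. $\dim\mathcal L_h\le h+1$.
2. A nonzero function in $\mathcal L_h$ has at most $h$ zeros.
3. Functions in $\mathcal L_h$ take arbitrary values at any $h-2g+1$ other rational points.

Take $h=\lfloor(N-2)/3\rfloor$. By fact 1, some nonzero $w\in\mathbb F_q^N$ is orthogonal to all evaluations of $\mathcal L_{3h}$. By fact 3 its support has size $N'\ge N-2g-2$.

Evaluate $\mathcal L_h$ on this support, and multiply coordinate $j$ by a cube root of $w_j$. In the resulting code $\mathcal C$, the coordinatewise product of any three words sums to zero. Therefore
$$\sum_jf(x_j)=0\quad\text{for all }x\in\mathcal C^d. \tag{10}$$

Split the coordinates into $k=\lfloor yN'/(1+y)\rfloor$ outputs and $n=N'-k$ inputs. Let $\mathcal C_0$ be the subcode that vanishes on the outputs, and put
$$\Delta=h-2g+1-k\ge(n-2k)/3-2g-1.$$
For large $q$ and $N$ we have $\Delta\ge(p+2\eta)n$ and $n>h$. By fact 2, a word is determined by its input coordinates. By fact 3, its output coordinates are arbitrary, and any $\Delta$ input columns of a generator matrix of $\mathcal C_0$ are independent.

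*The protocol.* The states $Z^e|\psi\rangle$ form an orthonormal basis. So $\rho^{\otimes n}$ is $\psi^{\otimes n}$ with a uniformly random $Z$ error on each site of a random set $F$, which contains each site independently with probability $p$.

Prepare the stabilizer state $\sum_{x\in\mathcal C^d}|x_{\rm in}\rangle$. Use each noisy state to teleport the gate $\chi(f(x_j))$ onto site $j$. The corrections are Clifford, since differences of $f$ are quadratic, and the errors arrive as $Z$ errors. By Eq. (10) the state becomes
$$Z^e\sum_{x\in\mathcal C^d}\chi\Big(\sum_{j\in\rm out}f(-x_j)\Big)|x_{\rm in}\rangle .$$
Measure the $X$-type checks given by $\mathcal C_0^d$. Correct by any error of weight at most $(p+\eta)n$ with the observed syndrome. If this error equals $e$, a linear change of coordinates leaves exactly $\psi^{\otimes k}$.

*The failure probability.* Suppose $|F|\le(p+\eta)n$, which holds with probability tending to one. A wrong correction, supported on a set $F'$ of size at most $(p+\eta)n$, requires $|F\cup F'|>\Delta$.

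In that case choose $F''\subset F\setminus F'$ of size $\Delta-|F'|\ge\eta n$. The columns in $F'\cup F''$ are independent. So, given $e$ outside $F''$, at most one value of $e$ on $F''$ yields a syndrome that $F'$ can explain.

Summing over $F'$ bounds the failure probability by $2^nD^{-\eta n}$. For large fixed $D$ this tends to zero with $n$. The protocol always accepts and $k/n\to y$, so $Y\ge y$. ∎

## IV. Outlook

Magic behaves differently from entanglement in one basic respect: removing a little noise is not cheap. For large cubic phase states the price is half of the supply. At weak noise, no use of adaptivity or postselection improves on codes with transversal gates for these states.

For $T$ states the optimal constant remains open. The best rate with quadratic suppression lies between $1/3$ and $1-1/2500$, and we have not optimized the upper bound. We have also not proved that $Y(T,p)$ stays bounded away from one as $p\to0$. Theorem 1 fixes the protocol before taking that limit, while Theorem 2 fixes $p$ first and loses a logarithm. A version of Lemma 1 that tolerates approximation appears to be the missing step.

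All of our bounds count magic states and treat Clifford operations as free. The space-time cost of a factory, which Ref. [1] identifies as the more realistic measure, needs further ideas.
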